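\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\jt}{\langle\tau\rangle}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

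\title[Optimal rates for planar limits of helical flows]
{Optimal rates for planar limits of incompressible flows with helical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study incompressible flows in a circular pipe with helical symmetry of large step $\sigma$. Viscous helical flows with $H^1$ data are known to approach planar, two-and-a-half-dimensional flows at the rate $\sigma^{-1/2}$ on bounded time intervals. We prove the rate $\sigma^{-1}$ for all data of finite energy, uniformly for all time, and we expand the solution in a convergent power series in $1/\sigma$. The rate is optimal for each individual flow: unless the limiting datum is a columnar vortex, no planar flow gives an error $o(\sigma^{-1})$ on any time interval. For the Euler equations we remove the hypothesis of no helical swirl. Solutions with $C^{1,\alpha}$ data exist at least up to a time of order $\log\log\sigma$ and converge at the optimal rate $\sigma^{-1}$. Without swirl, the horizontal velocity converges at the optimal rate $\sigma^{-2}$, for all time if the limit is Lipschitz, and on an initial time interval if the vorticity is only bounded.
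\end{abstract}

\maketitle

\section{Introduction}

A three-dimensional flow is helical, with step $\sigma>0$, if it is unchanged by the screw motions that turn about a fixed axis and advance along it by $\sigma$ per revolution. When $\sigma$ is large these motions are nearly translations, so a helical flow should resemble a flow that does not depend on the axial variable. Such flows are called planar, or $2\frac12$-dimensional. Their horizontal velocity solves the two-dimensional equations and carries the axial velocity as a passive scalar. In this article we determine the size of the error in this approximation, for viscous and for inviscid flow in a circular pipe.

We first review the earlier work. Mahalov, Titi and Leibovich \cite{MTL} proved global well-posedness for the helical Navier-Stokes equations. By \cite{BLNLT}, the helical solution is the only Leray-Hopf solution with its initial data. For the Euler equations, global results require that the helical swirl vanish. They are due to Dutrifoy \cite{D} for smooth data and to Ettinger and Titi \cite{ET} for bounded vorticity; see \cite{GZ,DLN} for unbounded domains. A two-dimensional formulation of the Euler equations with swirl is given in \cite{QW}, and the vanishing viscosity limit with small swirl is treated in \cite{JLNL}.

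The limit $\sigma\to\infty$ was studied by Lopes Filho, Mazzucato, Niu, Nussenzveig Lopes and Titi \cite{LMNNT}. For viscous flows with $H^1$ data, they showed that the trace $w^\sigma$ of the velocity on a cross section is within $C(T)/\sqrt\sigma$ of a planar flow $w^\infty$, in the energy norm on $[0,T]$ (Theorems 4.5 and 4.6 there). For inviscid flows without swirl they proved convergence, with no rate (Theorem 5.3 there). We know of no later improvement of either result.

Our main result, Theorem \ref{MainThm}, applies to every $\sigma>0$ and every helical datum $w_0^\sigma$ of finite energy. With $m=\|w_0^\sigma\|_{L^2}$, it gives a planar flow such that
\begin{equation}\label{intro}
\sup_{t\ge0}e^{\mu t}\|w^\sigma-w^\infty\|_{L^2}
+\Big(\int_0^\infty e^{2\mu t}\|\nabla(w^\sigma-w^\infty)\|_{L^2}^2\,dt\Big)^{1/2}
\le Ce^{Cm^2}\frac{m}{\sigma}.
\end{equation}
Here $\mu\geq0$ is any number below the first Dirichlet eigenvalue of the cross section, and $C$ depends only on $\mu$. The solution is in fact a convergent power series in $1/\sigma$, and its horizontal part remains nearly planar even for axial velocities of size $o(\sigma)$ (Theorem \ref{SeriesThm}).

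Theorem \ref{SharpThm} shows that the rate in \eqref{intro} is exact. Columnar vortices, whose velocity has only azimuthal and axial components depending on the radius, are at once helical and planar. For \emph{every} other limiting datum, and on every bounded time interval, the distance from $w^\sigma$ to the set of \emph{all} planar flows is bounded above and below by positive multiples of $1/\sigma$.

In the inviscid case we allow arbitrary swirl. Theorem \ref{SwirlThm} states that solutions with $C^{1,\alpha}$ data exist up to time $c\log\log\sigma$ and converge to the $2\frac12$-dimensional Euler flow at the optimal rate $1/\sigma$. In the swirl-free setting of \cite{LMNNT}, Theorem \ref{NoSwirlThm} gives the optimal rate $\sigma^{-2}$ for the horizontal velocity. This rate holds for all time if the limit is Lipschitz, and on an initial time interval for any bounded vorticity.

As observed in \cite{LMNNT}, the incompressibility constraint on the cross section depends on $\sigma$. We remove this dependence by a pointwise change of unknown, based on the divergence-free field that underlies the stream function of \cite{ET,QW}. The price is a perturbation of the \emph{time derivative} by an operator that involves the Leray projector. This operator does not preserve the no-slip condition, so the energy method does not control it. Nor can we use the pressure, which for finite-energy data is only known to be a distribution in time (cf.\ \cite{Simon}). Instead we use a space with fractional regularity in both time and space, in which the boundary condition is not seen (Lemma \ref{LinLemma}). The lower bound rests on a rigidity property: a two-dimensional no-slip flow in the disk with radial pressure is circular. We prove this with the Dirichlet quotients of Bardos and Tartar \cite{BT} and Foias and Saut \cite{FS}. Our lifespan estimate is in the spirit of those for axisymmetric flows with small swirl \cite{Danchin,LXY}.

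Three questions are left open. The constant in \eqref{intro} is exponential in the square of the Reynolds number, and we obtain nothing uniform in the viscosity. We do not know whether the lifespan $\log\log\sigma$ can be improved. For swirl-free flows whose limit is not Lipschitz, our exponent decays at large times, and we do not know whether this loss is real.

The rest of the article has five sections. Section \ref{prelim} contains notation and the change of unknown. In Section \ref{NS} we rewrite the Navier-Stokes equations on a fixed function space. Section \ref{limit} contains the upper bounds and Section \ref{sharp} the lower bound. Section \ref{Euler} is devoted to the Euler equations.

\section{Preliminaries and symmetry reduction}\label{prelim}

Let $D\subset\RR^2$ be the unit disk. We write $\|\cdot\|_p$ for the norm of $L^p(D)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(D)$. The horizontal part of $a\in\RR^3$ is $a_H=(a^1,a^2)$, which we identify with $(a^1,a^2,0)$. We set $Ja=(-a^2,a^1,0)$, so that $R_\rho=e^{\rho J}$ is the rotation by the angle $\rho$. For $y\in D$ let $y^\perp=(-y_2,y_1)$, and put
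\[
\ep=\frac{2\pi}{\sigma},\qquad E=y^\perp\cdot\nabla,\qquad L=E-J,\qquad
\nabla_\ep q=(\nabla q,\ep Eq).
\]
The value $\sigma=\infty$ corresponds to $\ep=0$.

By \cite[Section 2]{LMNNT}, helical velocities and pressures in the pipe $D\times\RR$ are those of the form
\begin{equation}\label{helical}
u(x',x_3)=R_{-\ep x_3}\,w(R_{\ep x_3}x'),\qquad p(x',x_3)=q(R_{\ep x_3}x'),
\end{equation}
with $w:D\to\RR^3$ and $q:D\to\RR$. In particular, $w$ is the trace of $u$ at $x_3=0$. Since $\pa_{x_3}$ acts on $w$ as $\ep L$, the equations of motion become \cite[Section 3]{LMNNT}
\begin{equation}\label{reduced}
\begin{cases}
\pa_tw+(w_H\cdot\nabla)w+\ep w^3Lw+\nabla_\ep q=\nu(\Delta+\ep^2L^2)w,\\
\dive w_H+\ep Ew^3=0.
\end{cases}
\end{equation}
For Navier-Stokes we take $\nu=1$ and $w=0$ on $\pa D$. For Euler we take $\nu=0$ and $w_H\cdot y=0$ on $\pa D$. Solutions with $\ep=0$ are the \emph{planar} flows.

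The natural spaces for \eqref{reduced} are
\[
\cH_\ep=\{w\in L^2(D)^3:\ (w,\nabla_\ep\varphi)=0\ \text{for all }\varphi\in H^1(D)\},
\qquad \cV_\ep=\cH_\ep\cap H^1_0(D)^3.
\]
We abbreviate $\cH=\cH_0$ and $\cV=\cV_0$. Define the matrix-valued function $P_\ep$ by
\[
P_\ep v=v-\ep v^3y^\perp .
\]

\begin{lemma}\label{Plemma}
We have $P_\ep^{-1}=P_{-\ep}$, and $P_\ep$ maps $\cH$ onto $\cH_\ep$ and $\cV$ onto $\cV_\ep$. If $w=P_\ep(U,W)$, then $U=w_H+\ep w^3y^\perp$, $W=w^3$, and
\begin{equation}\label{transport}
(w_H\cdot\nabla)z+\ep w^3Lz=(U\cdot\nabla)z-\ep WJz .
\end{equation}
\end{lemma}

\begin{proof}
The map $P_\ep$ does not change the third component, so $P_{-\ep}P_\ep=I$. The mapping properties follow from $(w,\nabla_\ep\varphi)=(w_H+\ep w^3y^\perp,\nabla\varphi)$, and \eqref{transport} follows from the definition of $L$.
\end{proof}

The average over rotations,
\[
\overline w(y)=\frac1{2\pi}\int_0^{2\pi}R_{-\rho}\,w(R_\rho y)\,d\rho,
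\]
is an orthogonal projection in $L^2$ that commutes with $\Delta$. For scalars we omit $R_{-\rho}$. We call $w\in\cH_\ep$ \emph{columnar} if $w=\overline w$. In polar coordinates this means $w=a(r)e_\theta+b(r)e_3$. Columnar fields belong to every $\cH_\ep$.

Let $\Pi$ be the orthogonal projection of $L^2(D)^3$ onto $\cH$. It is the Leray projector on the horizontal part and the identity on the third component. Let $A=-\Pi\Delta$, with domain $H^2\cap\cV$ and eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Here $\lambda_1$ is the first Dirichlet eigenvalue of $D$. We write $v_j$ for the coefficients of $v$ in a real orthonormal eigenbasis, and $X^s$ for the space with norm $\|v\|_{X^s}^2=\sum_j\lambda_j^s|v_j|^2$. Thus $X^0=\cH$, $X^1=\cV$ and $X^{-1}=\cV'$.

\begin{lemma}\label{multlemma}
Let $M$ be a smooth matrix-valued function on $\overline D$. Then $v\mapsto\Pi(Mv)$ is bounded on $X^{1/3}$ and extends to a bounded operator on $X^{-1/3}$, with norms at most $C\|M\|_{C^1}$.
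\end{lemma}

\begin{proof}
By \cite{FM}, the domain of a fractional power of the Stokes operator consists of the solenoidal fields in the domain of the same power of the Dirichlet Laplacian. For the power $1/6$ the latter domain is $H^{1/3}(D)$, with no boundary condition \cite[Chapter 1, Section 11]{LM}. Hence $X^{1/3}=\cH\cap H^{1/3}(D)^3$, with equivalent norms. Both $\Pi$ and multiplication by $M$ are bounded on $L^2$ and on $H^1$, hence on $H^{1/3}$. This proves the first claim. The second follows by duality from the first, applied to $M^T$.
\end{proof}

\section{The Navier-Stokes equations on a fixed function space}\label{NS}

In this section and the next, $\nu=1$. We fix $\mu\in[0,\lambda_1)$, and the constants $C,c>0$ depend only on $\mu$. Set
\[
\en{w}=\sup_{t\ge0}e^{\mu t}\|w(t)\|+\Big(\int_0^\infty e^{2\mu t}\|\nabla w(t)\|^2dt\Big)^{1/2}.
\]
Let $\YY$ be the Banach space of $v\in C([0,\infty);\cH)\cap L^2(0,\infty;\cV)$ with $\en v<\infty$. Let $\FF$ be the space of $f$ with norm $\|e^{\mu t}f\|_{L^2(0,\infty;\cV')}<\infty$. Ladyzhenskaya's inequality $\|w\|_4^2\le C\|w\|\|\nabla w\|$ gives
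\begin{equation}\label{lady}
\|e^{\mu t}w\|_{L^4((0,\infty)\times D)}\le C\en w .
\end{equation}

Introduce the forms
\[
a_\ep(w,\phi)=(\nabla w,\nabla\phi)+\ep^2(Lw,L\phi),\qquad
b_\ep(w,z,\phi)=((w_H\cdot\nabla)z+\ep w^3Lz,\phi).
\]
A weak solution of \eqref{reduced} is a field $w$, belonging to $L^\infty(0,T;\cH_\ep)\cap L^2(0,T;\cV_\ep)$ for all $T$, such that
\begin{equation}\label{weak}
\frac d{dt}(w,\phi)+a_\ep(w,\phi)+b_\ep(w,w,\phi)=0\qquad\text{for all }\phi\in\cV_\ep .
\end{equation}
By \eqref{transport}, the form $b_\ep$ is antisymmetric in its last two arguments on $\cV_\ep$. The classical two-dimensional theory therefore applies (see \cite{MTL} and \cite[Chapter III]{T}). Each $w_0\in\cH_\ep$ generates a unique weak solution, which is continuous in $L^2$ and satisfies $\frac d{dt}\|w\|^2+2a_\ep(w,w)=0$. Since $\|\nabla w\|^2-\mu\|w\|^2\ge(1-\mu/\lambda_1)\|\nabla w\|^2$, we have
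\begin{equation}\label{energy}
\en w\le C\|w_0\|\qquad\text{for all }\ep\ge0.
\end{equation}

We now replace $w$ by $P_\ep v$ and $\phi$ by $P_\ep\phi$, with $v,\phi\in\cV$. By Lemma \ref{Plemma}, \eqref{weak} is equivalent to the following equation in $\cV'$:
\begin{equation}\label{abstract}
\pa_t(v+Kv)+Av+Gv+B(v,v)+Q(v,v)=0.
\end{equation}
Here $\langle B(v,z),\phi\rangle=-((v_H\cdot\nabla)\phi,z)$ is the planar nonlinearity, and
\begin{equation}\label{KGQ}
\begin{aligned}
Kv&=\Pi\big((P_\ep^TP_\ep-I)v\big),\\
\langle Gv,\phi\rangle&=a_\ep(P_\ep v,P_\ep\phi)-a_0(v,\phi),\\
\langle (B+Q)(v,z),\phi\rangle&=-((v_H\cdot\nabla)P_\ep\phi,P_\ep z)-\ep(v^3JP_\ep z,P_\ep\phi).
\end{aligned}
\end{equation}
We measure a perturbation $(K,G,Q)$, not necessarily of this form, by its \emph{size}
\[
\eta=\|K\|_{\cL(\cH)}+\|K\|_{\cL(X^{-1/3})}+\|G\|_{\cL(\cV,\cV')}
+\sup_{\|v\|_4,\|z\|_4\le1}\|Q(v,z)\|_{\cV'} .
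\]
The operators \eqref{KGQ} are polynomials in $\ep$ that vanish at $\ep=0$. We complexify all spaces and extend the forms multilinearly, so that $\ep$ may be complex. By Lemma \ref{multlemma},
\begin{equation}\label{size}
\eta\le C|\ep|\qquad\text{for }|\ep|\le1.
\end{equation}

The operator $K$ is not bounded on $\cV'$, so $\pa_tKv$ cannot be treated as a forcing term in $\FF$. The next lemma deals with this term.

\begin{lemma}\label{LinLemma}
There is $\eta_0>0$ with the following property. Suppose that $K\in\cL(\cH)$ extends to $X^{-1/3}$ with norm at most $\eta_0$. Then there is a bounded linear map $S_K:\cH\times\FF\to\YY$ such that $v=S_K(v_0,f)$ solves
\begin{equation}\label{linear}
\pa_t(v+Kv)+Av=f\quad\text{for }t>0,\qquad v(0)=v_0 .
\end{equation}
The map $S_K$ is a convergent power series in $K$, and $\|S_K-S_0\|\le C\|K\|_{\cL(X^{-1/3})}$.
\end{lemma}

\begin{proof}
For $K=0$ the solution operator $S_0$ is bounded by the energy estimate. For $g$ supported in $t\ge0$, let $\hat g(\tau)=\int e^{-i\tau t}e^{\mu t}g(t)\,dt$. Then $\pa_t$ corresponds to multiplication by $z=i\tau-\mu$. With $\jt=1+|\tau|$, we have
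\begin{equation}\label{symbol}
|z|\le C\jt,\qquad |z+\lambda|\ge c(\jt+\lambda)\quad\text{for }\lambda\ge\lambda_1 .
\end{equation}
Let $\GG$ be the Hilbert space of distributions $g$ on $\RR$, supported in $[0,\infty)$, such that $e^{\mu t}g\in H^{-1/3}(\RR;X^{-1/3})$. Its norm is
\[
\|g\|_\GG^2=\sum_j\lambda_j^{-1/3}\int_\RR\jt^{-2/3}|\hat g_j(\tau)|^2\,d\tau .
\]
The operator $K$ acts on $\GG$ with norm at most $\|K\|_{\cL(X^{-1/3})}$. Let $\cD$ be the Duhamel operator, which convolves $g_j$ with $1_{t>0}e^{-\lambda_jt}$. It multiplies $\hat g_j$ by $(z+\lambda_j)^{-1}$ and preserves the support condition. By \eqref{symbol}, $\pa_t\cD$ is bounded on $\GG$.

We claim that $\cD$ maps $\GG$ boundedly into $\YY$, with $(\cD g)(0)=0$. The gradient part of the norm is controlled by Plancherel's theorem and the inequality
\[
\lambda(\jt+\lambda)^{-2}\le\lambda^{-1/3}\jt^{-2/3}.
\]
For the other part, the Cauchy-Schwarz inequality gives
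\begin{align*}
\Big(\int_\RR\frac{|\hat g_j|}{|z+\lambda_j|}\,d\tau\Big)^2
&\le C\int_\RR\frac{\jt^{2/3}\,d\tau}{(\jt+\lambda_j)^2}\int_\RR\jt^{-2/3}|\hat g_j|^2d\tau\\
&\le C\lambda_j^{-1/3}\int_\RR\jt^{-2/3}|\hat g_j|^2d\tau .
\end{align*}
Thus each $(\cD g)_j$ is continuous on $\RR$, and $\sum_j\sup_t|e^{\mu t}(\cD g)_j(t)|^2\le C\|g\|_\GG^2$. Since $\cD g$ vanishes for $t<0$, the claim follows.

Next, let $v^0=S_0(v_0,f)$ and $g^0=1_{t>0}(f-Av^0)$, so that $g^0=\pa_tv^0$ for $t>0$. Then
\[
\hat g^0_j=\frac{z\hat f_j-\lambda_jv_{0,j}}{z+\lambda_j}.
\]
From \eqref{symbol} and the bounds
\[
\frac{\lambda^{-1/3}\jt^{4/3}}{(\jt+\lambda)^2}\le\lambda^{-1},\qquad
\int_\RR\frac{\lambda^{5/3}\jt^{-2/3}}{(\jt+\lambda)^2}\,d\tau\le C,
\]
we obtain $\|g^0\|_\GG\le C(\|f\|_\FF+\|v_0\|)$.

Choose $\eta_0$ so that $\eta_0\|\pa_t\cD\|_{\cL(\GG)}\le\frac12$, and define
\[
g=\sum_{n\ge0}(-\pa_t\cD K)^ng^0\in\GG,\qquad S_K(v_0,f)=v=v^0-\cD Kg .
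\]
Then $v\in\YY$, $v(0)=v_0$, and the stated bound holds. For $t>0$ we have $\pa_tv=g^0-\pa_t\cD Kg=g$. Hence $\pa_tv+Av=f-Kg=f-\pa_tKv$, which is \eqref{linear}.
\end{proof}

\section{The rate of convergence for the Navier-Stokes system}\label{limit}

We first solve \eqref{abstract} near a given planar flow.

\begin{proposition}\label{PertProp}
Let $w^\infty$ be the planar solution with real datum $w_0\in\cH$, and let $m=\|w_0\|$. There is $\Gamma=Ce^{Cm^2}$ such that the following holds. If $(K,G,Q)$ has size $\eta\le1/\Gamma$, and $v_0\in\cH$ satisfies $\|v_0-w_0\|\le1/\Gamma$, then \eqref{abstract} has a solution $v\in\YY$ with $v(0)=v_0$ and
\[
\en{v-w^\infty}\le\Gamma\big(\|v_0-w_0\|+\eta m\big).
\]
This solution is real if the data and operators are real. It depends holomorphically on any parameter on which $(K,G,Q)$ depends holomorphically.
\end{proposition}

\begin{proof}
By \eqref{lady},
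\[
\|B(v,z)\|_\FF\le C\en v\,\en z,\qquad \|Q(v,z)\|_\FF\le C\eta\en v\,\en z,\qquad \|Gv\|_\FF\le\eta\en v .
\]
Consider the linearized operator on $\YY$,
\[
\cT e=e+S_0\big(0,B(w^\infty,e)+B(e,w^\infty)\big).
\]
To invert it, we may work with real and imaginary parts separately. The equation $\cT e=k$ means that $\zeta=e-k$ solves
\[
\pa_t\zeta+A\zeta+B(w^\infty,\zeta)+B(\zeta,w^\infty)=F,\qquad\zeta(0)=0,
\]
where $F=-B(w^\infty,k)-B(k,w^\infty)$. This linear problem is uniquely solvable by Galerkin's method, with the estimate
\[
\frac12\frac d{dt}\|\zeta\|^2+\|\nabla\zeta\|^2\le C\|\nabla w^\infty\|\|\zeta\|\|\nabla\zeta\|+\|F\|_{\cV'}\|\nabla\zeta\| .
\]
Multiply by $e^{2\mu t}$ and use $\mu<\lambda_1$, Gr\"onwall's lemma and $\int_0^\infty\|\nabla w^\infty\|^2dt\le m^2/2$. This gives $\en\zeta\le Ce^{Cm^2}\|F\|_\FF$. As $\|F\|_\FF\le Cm\en k$, we conclude that $\|\cT^{-1}\|\le\Gamma_1=Ce^{Cm^2}$.

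Assume $\eta\le\min(\eta_0,1)$. By Lemma \ref{LinLemma}, it suffices to solve
\[
v=S_K\big(v_0,-Gv-B(v,v)-Q(v,v)\big).
\]
We subtract $w^\infty=S_0(w_0,-B(w^\infty,w^\infty))$. The equation for $e=v-w^\infty$ is then $e=\Phi(e)$, where
\begin{align*}
\Phi(e)&=\cT^{-1}\big[S_0(v_0-w_0,-B(e,e))+\cR(w^\infty+e)\big],\\
\cR(v)&=(S_K-S_0)(v_0,-B(v,v))-S_K(0,Gv+Q(v,v)).
\end{align*}
Write $d=\|v_0-w_0\|$. By Lemma \ref{LinLemma} and \eqref{energy},
\[
\en{\Phi(0)}\le C\Gamma_1(1+m)(d+\eta m).
\]
On the ball $\en e\le r\le1$, the Lipschitz constant of $\Phi$ is at most $C\Gamma_1(r+\eta(1+m))$. Take $r=c/\Gamma_1$ with $c$ small, and suppose $d,\eta\le c'\Gamma_1^{-2}(1+m)^{-2}$ with $c'$ small. Then this Lipschitz constant is at most $\frac12$, and $\en{\Phi(0)}\le r/2$. Hence $\Phi$ has a fixed point with $\en e\le2\en{\Phi(0)}$. Powers of $1+m$ and $\Gamma_1$ are absorbed in $\Gamma$. The last two assertions hold for the iterates $\Phi^n(0)$, which converge uniformly in the parameter.
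\end{proof}

We can now prove our main result.

\begin{theorem}\label{MainThm}
Let $\sigma>0$, $w_0^\sigma\in\cH_\ep$ and $w_0^\infty\in\cH$. Let $w^\sigma$ and $w^\infty$ be the helical and planar weak solutions with these data, and let $m=\|w_0^\infty\|$. Then
\begin{equation}\label{main}
\en{w^\sigma-w^\infty}\le Ce^{Cm^2}\Big(\|w_0^\sigma-w_0^\infty\|+\frac m\sigma\Big),
\end{equation}
where $C$ depends only on $\mu$. In particular, \eqref{intro} holds for every $w_0^\sigma\in\cH_\ep$, with $w_0^\infty=\Pi w_0^\sigma$.
\end{theorem}

\begin{proof}
Let $d=\|w_0^\sigma-w_0^\infty\|$ and $\rho=c/((1+m)\Gamma)$, with $c$ small and $\Gamma$ from Proposition \ref{PertProp}.

Suppose first that $d+\ep\le\rho$. Then $v_0=P_{-\ep}w_0^\sigma\in\cH$ satisfies $\|v_0-w_0^\infty\|\le2d+\ep m$. By \eqref{size} and Proposition \ref{PertProp}, there is a real solution $v\in\YY$ of \eqref{abstract}--\eqref{KGQ} with
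\[
\en{v-w^\infty}\le C\Gamma(d+\ep m).
\]
The field $P_\ep v$ is a weak solution with datum $w_0^\sigma$, so it equals $w^\sigma$. Since $\en{P_\ep v-v}\le C\ep\en v$, we obtain \eqref{main}.

If instead $d+\ep>\rho$, then \eqref{energy} gives
\[
\en{w^\sigma-w^\infty}\le C(d+m)\le C\big(d+m(d+\ep)/\rho\big),
\]
and \eqref{main} follows again.

For the last assertion, note that $\|\Pi w_0^\sigma\|\le\|w_0^\sigma\|$ and
\[
\|w_0^\sigma-\Pi w_0^\sigma\|\le\|w_0^\sigma-P_{-\ep}w_0^\sigma\|\le\ep\|w_0^\sigma\|. \qedhere
\]
\end{proof}

The pairs of data constructed in \cite[Theorems 4.5 and 4.6]{LMNNT} differ by $O(1/\sigma)$ in $L^2$. Thus \eqref{main} replaces $C(T)/\sqrt\sigma$ by $C/\sigma$ in both theorems. If the planar datum is the one that is given, the simplest helical datum is its image under $P_\ep$. For this choice we can say more.

\begin{theorem}\label{SeriesThm}
Let $w_0\in\cH$, and let $w^\infty$ and $w^\sigma$ be the solutions with data $w_0$ and $P_\ep w_0$.
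\begin{enumerate}
\item There are fields $w^{(k)}$, independent of $\sigma$, and $\sigma_0=Ce^{C\|w_0\|^2}$ such that, for $\sigma>\sigma_0$,
\[
w^\sigma=w^\infty+\sum_{k\ge1}\sigma^{-k}w^{(k)},\qquad\en{w^{(k)}}\le C\|w_0\|\sigma_0^k .
\]
\item There is $\Gamma_H=Ce^{C\|w_{0,H}\|^2}$ such that, for $\sigma\ge\Gamma_H(1+\|w_0^3\|)$,
\[
\en{w_H^\sigma-w_H^\infty}\le\Gamma_H\,\frac{1+\|w_0^3\|}{\sigma}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{PertProp} with $v_0=w_0$ and complex $|\ep|<c/\Gamma$. Then $P_\ep v$ is holomorphic in $\ep$ and $\en{P_\ep v}\le C\|w_0\|$. For real $\ep\ge0$ it is the weak solution. Cauchy's estimates give (1).

For (2), let $\kappa=(1+\|w_0^3\|)^{-1}$, $I_\kappa=\operatorname{diag}(1,1,\kappa)$, $\delta=\ep/\kappa$ and $\gamma=\ep\kappa$. The matrix $I_\kappa$ preserves $\cH$ and $\cV$, commutes with $L$ and $J$, and satisfies
\[
I_\kappa P_\ep=P_\delta I_\kappa,\qquad P_\ep I_\kappa=I_\kappa P_\gamma .
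\]
Insert $w=P_\ep I_\kappa^{-1}v$ and the test function $P_\ep I_\kappa\phi$ in \eqref{weak}. We find that \eqref{weak} is equivalent to \eqref{abstract}, now with
\begin{align*}
Kv&=\Pi\big((P_\gamma^TP_\delta-I)v\big),\\
\langle Gv,\phi\rangle&=a_\ep(P_\delta v,P_\gamma\phi)-a_0(v,\phi),\\
\langle (B+Q)(v,z),\phi\rangle&=-((v_H\cdot\nabla)P_\gamma\phi,P_\delta z)-\delta(v^3JP_\delta z,P_\gamma\phi).
\end{align*}
Since $\gamma\le\ep\le\delta$, this perturbation has size at most $C\delta$ when $\delta\le1$. The field $I_\kappa w^\infty$ is the planar solution with datum $I_\kappa w_0$, and $\|I_\kappa w_0\|^2\le\|w_{0,H}\|^2+1$. We apply Proposition \ref{PertProp} to this solution, with $v_0=I_\kappa w_0$. As $w^\sigma_H=(P_\delta v)_H$, we obtain (2).
\end{proof}

\begin{rem}
Part (2) gives convergence whenever $\|w_0^3\|=o(\sigma)$, and this range cannot be enlarged. If $w_0=\sigma\Theta e_3$ with $\Theta$ not radial, the initial horizontal velocity is $-2\pi\Theta y^\perp$. It stays at a fixed distance from the divergence-free fields.
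\end{rem}

\begin{rem}
By \eqref{helical}, estimate \eqref{main} holds on every cross section $x_3=s$ of the pipe, with $w^\infty$ replaced by the rotated planar solution $R_{-\ep s}w^\infty(t,R_{\ep s}\,\cdot)$. The rotation cannot be omitted. If $w_0^\sigma\to w_0^\infty$, then
\[
\frac1\sigma\int_0^\sigma\!\!\int_D|u^\sigma(t,x)-w^\infty(t,x')|^2\,dx'dx_3\longrightarrow2\|w^\infty(t)-\overline{w^\infty}(t)\|^2 .
\]
This accounts for the difficulty, noted in \cite[Section 4]{LMNNT}, of obtaining convergence over a full period.
\end{rem}

\section{Optimality of the rate}\label{sharp}

A lower bound for $w^\sigma-w^\infty$ might only reflect a poor choice of $w^\infty$. We therefore compare $w^\sigma$ with all planar flows. For a bounded open interval $I\subset(0,\infty)$, set
\[
d_\sigma(I)=\inf_{\widetilde w}\|w^\sigma-\widetilde w\|_{L^2(I\times D)} .
\]
The infimum is over all distributional solutions $\widetilde w\in L^2(I\times D)^3$ of \eqref{reduced} with $\ep=0$. No initial or boundary conditions are imposed on $\widetilde w$.

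\begin{lemma}\label{obstruction}
Let $\nu\in\{0,1\}$, and let $w^\sigma$ be solutions of \eqref{reduced} that converge in $L^2(I\times D)$ to a planar flow $(U,W)$. If $\liminf_{\sigma\to\infty}\sigma d_\sigma(I)=0$, then, in $I\times D$,
\begin{equation}\label{radial}
EW=0,\qquad y^\perp\cdot\big(\pa_tU+\dive(U\otimes U)-\nu\Delta U\big)=0 .
\end{equation}
That is, the axial velocity and the pressure of the limit are radial.
\end{lemma}

\begin{proof}
Along a sequence $\sigma\to\infty$, choose planar flows $\widetilde w^\sigma$ with $\|w^\sigma-\widetilde w^\sigma\|_{L^2(I\times D)}=o(\ep)$. All limits below are in the sense of distributions. The constraint gives
\[
Ew^{\sigma,3}=-\ep^{-1}\dive(w^\sigma_H-\widetilde w^\sigma_H)\to0 .
\]
Hence $W$ is radial, and so $E(W^2)=0$.

The momentum equation reads $\cN_\ep(w^\sigma)+\nabla_\ep q^\sigma=0$, where
\[
\cN_\ep(w)=\pa_tw+\sum_{i=1}^2\pa_i(w^iw)+\ep L(w^3w)-\nu(\Delta+\ep^2L^2)w .
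\]
For $\varphi\in C_c^\infty(I\times D)$, the field $P_\ep(\varphi e_3)=\varphi(e_3-\ep y^\perp)$ takes values in $\cV_\ep$. Testing with it eliminates the pressure and gives $\cN_\ep^3(w^\sigma)=\ep\,y^\perp\cdot\cN_\ep(w^\sigma)$. Since $\cN_0^3(\widetilde w^\sigma)=0$, it follows that
\[
y^\perp\cdot\cN_\ep(w^\sigma)=\frac{\cN_0^3(w^\sigma)-\cN_0^3(\widetilde w^\sigma)}\ep+E\big((w^{\sigma,3})^2\big)-\nu\ep E^2w^{\sigma,3}.
\]
The quotient tends to zero, because the quadratic terms in it differ by $o(\ep)$ in $L^1$. The other two terms tend to $E(W^2)=0$ and to $0$. The left-hand side tends to the second expression in \eqref{radial}.
\end{proof}

To analyze \eqref{radial} we use the following lemma, which is essentially contained in \cite{BT,FS}. We include the short proof.

\begin{lemma}\label{quotient}
Let $Z$ be scalar or vector valued, with $Z\in L^2(t_0,T;H^2\cap H^1_0)$ and $\pa_tZ\in L^2(t_0,T;L^2)$ for all $T>t_0$. Assume that $Z(t_0)\ne0$ and
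\[
\|\pa_tZ-\Delta Z\|\le\beta(t)\|\nabla Z\|,\qquad\beta\in L^2(t_0,\infty).
\]
Then $Z(t)\neq0$ for all $t\geq t_0$. Along a sequence of times, $Z/\|Z\|$ converges in $L^2$ to an eigenfunction of the Dirichlet Laplacian.
\end{lemma}

\begin{proof}
While $Z\ne0$, put $\zeta=Z/\|Z\|$ and $\Lambda=\|\nabla\zeta\|^2$. Since $(\zeta,(\Delta+\Lambda)\zeta)=0$,
\[
\tfrac12\Lambda'=-\frac{(\pa_tZ,(\Delta+\Lambda)\zeta)}{\|Z\|}
=-\|(\Delta+\Lambda)\zeta\|^2-\frac{(\pa_tZ-\Delta Z,(\Delta+\Lambda)\zeta)}{\|Z\|}.
\]
Hence $\Lambda'+\|(\Delta+\Lambda)\zeta\|^2\le\beta^2\Lambda$, and $\Lambda$ is bounded. As $(\log\|Z\|)'\ge-\Lambda-\beta\Lambda^{1/2}$, the function $Z$ never vanishes. Moreover, $\int_{t_0}^\infty\|(\Delta+\Lambda)\zeta\|^2dt<\infty$. We choose times along which the integrand tends to zero and $\Lambda$ converges, and we apply Rellich's theorem.
\end{proof}

\begin{proposition}\label{rigidity}
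Let $\nu=1$, and let $(U,W)$ be the planar weak solution with datum $w_0\in\cH$. If \eqref{radial} holds in $I\times D$ for some open interval $I$, then $w_0$ is columnar.
\end{proposition}

\begin{proof}
We use the standard regularity theory in two dimensions \cite[Chapters 9--12]{CF}. The field $U$ is real analytic in $t>0$ with values in $H^2$, and $\int_{t_0}^\infty\|U\|_{H^2}^2dt<\infty$ for every $t_0>0$. Consequently $W$, which solves $\pa_tW+U\cdot\nabla W=\Delta W$, has the regularity required in Lemma \ref{quotient} for every $t_0>0$.

By analyticity, the second identity in \eqref{radial} holds for all $t>0$. The pressure $q$ is therefore radial for all $t>0$, so $\nabla q=\overline{\nabla q}$. The field $(\overline U\cdot\nabla)\overline U$ is also equal to its average. Hence $Z=U-\overline U$ satisfies an equation with no pressure:
\[
\pa_tZ-\Delta Z=\overline F-F,\qquad F=(U\cdot\nabla)Z+(Z\cdot\nabla)\overline U .
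\]
Here $\|\overline F-F\|\le\|F\|\le C\|U\|_{H^2}\|\nabla Z\|$.

Suppose that $Z(t_0)\ne0$ for some $t_0>0$. Lemma \ref{quotient} then yields a field $\zeta\in H^1_0(D)^2$ with
\[
\|\zeta\|=1,\qquad-\Delta\zeta=\Lambda\zeta,\qquad\dive\zeta=0,\qquad\overline\zeta=0 .
\]
Write $\zeta=\nabla^\perp\psi$, where $\psi$ is smooth and $\psi=\pa_r\psi=0$ on $\pa D$. Then $\Delta\psi+\Lambda\psi$ is constant. For $k\ne0$, the $k$-th angular Fourier coefficient of $\psi$ solves Bessel's equation with zero Cauchy data at $r=1$, so it vanishes. Thus $\psi$ is radial and $\zeta=\overline\zeta=0$, a contradiction. We conclude that $U=\overline U$ for all $t>0$.

It follows that $Z=W-\overline W$ satisfies $\pa_tZ-\Delta Z=-U\cdot\nabla Z$, and $Z$ vanishes on $I$ by \eqref{radial}. By Lemma \ref{quotient} with $\beta=\|U\|_\infty$, it vanishes at all earlier positive times. Letting $t\to0$, we find $w_0=\overline{w_0}$.
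\end{proof}

\begin{theorem}\label{SharpThm}
Let $\nu=1$ and $w_0\in\cH$.
\begin{enumerate}
\item If $w_0$ is columnar, the helical solution with datum $w_0$ coincides with the planar one for every $\sigma$.
\item Suppose that $w_0$ is not columnar, and let $w_0^\sigma\in\cH_\ep$ be any data converging to $w_0$ in $L^2$. Then, for every bounded open interval $I\subset(0,\infty)$,
\[
0<\liminf_{\sigma\to\infty}\sigma\,d_\sigma(I)\le\limsup_{\sigma\to\infty}\sigma\,d_\sigma(I)<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $w_0$ is columnar, so is its evolution $w=a\,e_\theta+b\,e_3$ under the Dirichlet heat flow. Then $Lw=0$, and $(w_H\cdot\nabla)w=-(a^2/r)e_r$ is balanced by a radial pressure. Thus $w$ solves \eqref{reduced} for every $\ep$, which proves (1).

In (2), the upper bound follows from Theorem \ref{MainThm} with planar datum $\Pi w_0^\sigma$. The same theorem shows that $w^\sigma$ converges in $L^2(I\times D)$ to the planar solution with datum $w_0$. The lower bound then follows from Lemma \ref{obstruction} and Proposition \ref{rigidity}.
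\end{proof}

\section{The inviscid case}\label{Euler}

We now take $\nu=0$. For a solution $w$ of \eqref{reduced}, set
\[
U=w_H+\ep w^3y^\perp,\qquad h=w^3-\ep\,y^\perp\cdot w_H,\qquad\omega=\curl w_H .
\]
The field $U$ is divergence free and tangent to $\pa D$. The function $h$ is $\ep$ times the helical swirl $u\cdot(x_2,-x_1,1/\ep)$, so the hypothesis of \cite{D,ET,LMNNT} is $h=0$.

By \eqref{transport}, the momentum equation is $\pa_tw+(U\cdot\nabla)w-\ep w^3Jw+\nabla_\ep q=0$. Its scalar product with $e_3-\ep y^\perp$ gives the first equation below. Its horizontal part can be written as $\pa_tw_H+\omega U^\perp-w^3\nabla h+\nabla(q+|w|^2/2)=0$, and taking the curl gives the second:
\begin{equation}\label{vort}
\pa_th+U\cdot\nabla h=0,\qquad
\pa_t\omega+U\cdot\nabla\omega=\ep\,\nabla^\perp(y^\perp\cdot w_H)\cdot\nabla h .
\end{equation}
An equivalent system appears in \cite{QW}. Let $\Delta^{-1}$ be the inverse of the Dirichlet Laplacian. Since $\Pi w_H=\nabla^\perp\Delta^{-1}\omega$ and $\Pi U=U$, we have
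\begin{equation}\label{BS}
w_H=\nabla^\perp\Delta^{-1}\omega-\ep(I-\Pi)(w^3y^\perp),\qquad
U=\nabla^\perp\Delta^{-1}\omega+\ep\Pi(w^3y^\perp).
\end{equation}

We use the following elliptic estimates, for $0<\alpha<1$ and $1<p<\infty$. The projection $\Pi$ is bounded on $L^p$ and on $C^{1,\alpha}$. The operator $\nabla^\perp\Delta^{-1}$ maps $W^{-1,p}$ to $L^p$ and $C^\alpha$ to $C^{1,\alpha}$. Finally (see \cite{Y} and \cite[Section 2]{KS}),
\begin{align}
\|\nabla^2\Delta^{-1}\omega\|_p&\le Cp\|\omega\|_\infty\qquad(p\ge2),\label{CZ}\\
\|\nabla^2\Delta^{-1}\omega\|_\infty&\le C(1+\|\omega\|_\infty)\log(2+\|\omega\|_{C^\alpha}).\label{log}
\end{align}

\begin{proposition}\label{lifespan}
Fix $\alpha\in(0,1)$ and $m>0$. There are $C,c,\sigma_1>0$, depending only on $\alpha$ and $m$, with the following property. Let $\sigma_1\le\sigma\le\infty$ and $T_\sigma=c\log\log\sigma$. If $w_0\in\cH_\ep$ and $\|w_0\|_{C^{1,\alpha}}\le m$, then \eqref{reduced} has a unique $C^{1,\alpha}$ solution with datum $w_0$ on $[0,T_\sigma)$, and
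\begin{equation}\label{doubleexp}
\|\nabla U(t)\|_\infty\le Ce^{Ct},\qquad\|w(t)\|_{C^{1,\alpha}}\le\exp(Ce^{Ct}).
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $w_0$ is smooth. The Euler equations in the periodic pipe have a unique local smooth solution, which continues as long as its $C^1$ norm stays bounded \cite[Chapter 17, Section 3]{Tay}. By uniqueness it is helical. It therefore suffices to prove \eqref{doubleexp} a priori.

Let $Y=2+\|\omega\|_{C^\alpha}+\|h\|_{C^{1,\alpha}}$. For small $\ep$, \eqref{BS} and the identity $w^3=h+\ep y^\perp\cdot w_H$ give $\|w\|_{C^{1,\alpha}}\le CY$. We work on the maximal interval on which $t\le\ep^{-1/3}$ and $Y\le\ep^{-1/3}$; for $\ep=0$ there is no restriction. On this interval $\ep\|w\|_{C^{1,\alpha}}\le C$. The source term $S$ in the second equation of \eqref{vort} satisfies $\|S\|_{C^\alpha}\le C\ep Y^2$, so that $\int_0^t\|S\|_{C^\alpha}ds\le C$.

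Put $\Theta(t)=\exp\int_0^t(1+\|\nabla U\|_\infty)\,ds$. Integration along characteristics shows that any solution of $\pa_tf+U\cdot\nabla f=F$ satisfies
\begin{equation}\label{holder}
\|f(t)\|_{C^\alpha}\le\Theta(t)\Big(\|f(0)\|_{C^\alpha}+\int_0^t\Theta(s)^{-1}\|F(s)\|_{C^\alpha}\,ds\Big).
\end{equation}
Thus $\|\omega\|_\infty\le C$ and $\|\omega\|_{C^\alpha}\le C\Theta$. By \eqref{BS} and \eqref{log},
\[
\|U\|_{C^{1,\alpha}}\le C\Theta,\qquad\|\nabla U\|_\infty\le C(1+\log\Theta).
\]
Gr\"onwall's lemma gives $\log\Theta\le Ce^{Ct}$, and hence the first bound in \eqref{doubleexp}.

Next, $\|h\|_{C^1}\le C\Theta$. The gradient $\nabla h$ solves a transport equation whose source $F$ is bilinear in $\nabla U$ and $\nabla h$, so
\[
\|F\|_{C^\alpha}\le C\|\nabla U\|_\infty\|\nabla h\|_{C^\alpha}+C\Theta^2.
\]
By \eqref{holder}, Gr\"onwall's lemma and $t\le\Theta$, we get $\|\nabla h\|_{C^\alpha}\le C\Theta^C$. Therefore $Y\le\exp(Ce^{Ct})$. With this $C$, take $c=1/(2C)$. For $t\le T_\sigma$ we then have $Y\le\exp(C\sqrt{\log\sigma})$, which is less than $\frac12\ep^{-1/3}$ for large $\sigma$. By continuity, our interval contains $[0,T_\sigma)$.

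In general, write $w_0=P_\ep(\nabla^\perp\Delta^{-1}f,W_0)$ with $f\in C^\alpha$ and $W_0\in C^{1,\alpha}$, and mollify extensions of $f$ and $W_0$. The resulting smooth solutions satisfy \eqref{doubleexp} uniformly, and their time derivatives are bounded in $L^2$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];C^1)$ for all $T<T_\sigma$. The limit solves \eqref{reduced} and \eqref{vort}. Uniqueness follows from the energy estimate for the difference of two Lipschitz solutions.
\end{proof}

We compare the helical and planar solutions through their trajectories, as in \cite{Loeper,CDL}. Let $\chi^\sigma$ and $\chi^\infty$ be the area-preserving flows of $U^\sigma$ and $U^\infty$, and set $\delta=|\chi^\sigma-\chi^\infty|$. Let $\cM$ be the maximal operator, acting on functions extended by zero. For $f\in W^{1,1}(D)$ and $a,b$ outside a null set, we have
\begin{equation}\label{maximal}
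|f(a)-f(b)|\le C|a-b|\big(\cM\nabla f(a)+\cM\nabla f(b)\big).
\end{equation}

\begin{lemma}\label{compare}
Suppose that $\omega^\infty\circ\chi^\infty=\omega_0^\infty\in L^\infty$. Then, at each time and for $2\le p\le4$,
\begin{multline*}
\|U^\sigma-U^\infty\|_p+\|w_H^\sigma-U^\infty\|_p\\
\le C\big(\|\omega_0^\infty\|_\infty\|\delta\|_p+\|\omega^\sigma\circ\chi^\sigma-\omega_0^\infty\|_p+\ep\|w^{\sigma,3}\|_p\big),
\end{multline*}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(D)$,
\[
(\omega^\sigma-\omega^\infty,\varphi)=(\omega^\sigma\circ\chi^\sigma-\omega_0^\infty,\varphi\circ\chi^\sigma)+(\omega_0^\infty,\varphi\circ\chi^\sigma-\varphi\circ\chi^\infty).
\]
By \eqref{maximal} and the maximal theorem in $L^{p'}$, the last term is bounded by $C\|\omega_0^\infty\|_\infty\|\delta\|_p\|\nabla\varphi\|_{p'}$. This estimates $\omega^\sigma-\omega^\infty$ in $W^{-1,p}$, and we conclude by \eqref{BS}.
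\end{proof}

Our first inviscid result places no condition on the swirl.

\begin{theorem}\label{SwirlThm}
Let $w_0^\sigma\in\cH_\ep$ and $w_0^\infty\in\cH$ have $C^{1,\alpha}$ norms at most $m$. There are $C,c,\sigma_1>0$, depending only on $\alpha$ and $m$, such that for $\sigma\ge\sigma_1$ the helical Euler solution exists on $[0,c\log\log\sigma)$ and satisfies there
\begin{equation}\label{swirlrate}
\|w^\sigma(t)-w^\infty(t)\|\le\exp(Ce^{Ct})\Big(\|w_0^\sigma-w_0^\infty\|_{H^1}+\frac1\sigma\Big).
\end{equation}
If $w_0^\sigma\to w_0^\infty$ in $H^1$ and the third component of $w_0^\infty$ is not radial, then $\liminf_{\sigma\to\infty}\sigma d_\sigma((0,T))>0$ for every $T>0$.
\end{theorem}

\begin{proof}
Existence follows from Proposition \ref{lifespan}, and \eqref{doubleexp} holds for both solutions. Let $\mathcal E=\|w_0^\sigma-w_0^\infty\|_{H^1}+\ep$. Integrating \eqref{vort} along trajectories, we find
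\[
\|\omega^\sigma\circ\chi^\sigma-\omega_0^\infty\|+\ep\|w^\sigma\|\le\exp(Ce^{Ct})\,\mathcal E .
\]
By Lemma \ref{compare} with $p=2$,
\[
\frac d{dt}\|\delta\|\le\|\nabla U^\infty\|_\infty\|\delta\|+\|U^\sigma-U^\infty\|\le Ce^{Ct}\|\delta\|+\exp(Ce^{Ct})\,\mathcal E .
\]
Hence $\|\delta\|\le\exp(Ce^{Ct})\mathcal E$, and Lemma \ref{compare} gives \eqref{swirlrate} for the horizontal part.

Write $W=w^{\infty,3}$. Since $h^\sigma$ and $W$ are transported,
\[
(h^\sigma-W)\circ\chi^\sigma=h^\sigma(0)-W(0)+W\circ\chi^\infty-W\circ\chi^\sigma .
\]
Therefore $\|h^\sigma-W\|\le C\mathcal E+\|\nabla W\|_\infty\|\delta\|$. As $w^{\sigma,3}=h^\sigma+\ep y^\perp\cdot w_H^\sigma$, this completes the proof of \eqref{swirlrate}. The last assertion follows from Lemma \ref{obstruction} and the continuity of $W$ at $t=0$.
\end{proof}

For $w_0^\sigma=P_\ep w_0^\infty$ the error is thus $O(1/\sigma)$ on bounded time intervals. After decreasing $c$, it is at most $\sigma^{-1+o(1)}$ up to time $c\log\log\sigma$.

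We finally return to the setting of \cite[Theorem 5.3]{LMNNT}. Let $h=0$, and fix the initial vorticity $\omega_0\in L^\infty(D)$. By \cite{ET} there is a unique global weak solution $w^\sigma$. Its field $U^\sigma$ is log-Lipschitz, and $\omega^\sigma\circ\chi^\sigma=\omega_0$. Let $U^\infty$ be the two-dimensional solution of Yudovich \cite{Y} with the same initial vorticity.

\begin{theorem}\label{NoSwirlThm}
Let $\kappa=\|\omega_0\|_\infty>0$ and $e_\sigma(t)=\|w_H^\sigma(t)-U^\infty(t)\|$. There are absolute constants $C,c,\sigma_2>0$ such that, for $\sigma\ge\sigma_2$, we have $\|w^{\sigma,3}(t)\|\le C\kappa/\sigma$ and
\begin{align}
e_\sigma(t)&\le C\kappa\,\sigma^{-2},&&0\le t\le c/\kappa,\label{short}\\
e_\sigma(t)&\le C\kappa\,\sigma^{-2}\exp\Big(C\kappa t+\int_0^t\|\nabla U^\infty\|_\infty\,ds\Big),&&t\ge0,\label{lip}\\
e_\sigma(t)&\le C\kappa\,\sigma^{-2\exp(-C\kappa t)},&&t\ge0.\label{long}
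\end{align}
If $\omega_0$ is radial, then $e_\sigma\equiv0$. Otherwise $\liminf_{\sigma\to\infty}\sigma^2e_\sigma(t)>0$ for every $t\ge0$.
\end{theorem}

\begin{proof}
Since $w^{\sigma,3}=\ep y^\perp\cdot w_H^\sigma$, \eqref{BS} gives $\|w_H^\sigma\|_p\le C\kappa$ and $\|w^{\sigma,3}\|_p\le C\kappa\ep$ for $2\le p\le4$ and small $\ep$. Put $f=|U^\sigma-U^\infty|\circ\chi^\sigma$. Lemma \ref{compare} yields
\begin{equation}\label{fbound}
\|f\|_p+\|w_H^\sigma-U^\infty\|_p\le C\kappa(\|\delta\|_p+\ep^2),\qquad2\le p\le4 .
\end{equation}
It therefore suffices to estimate $Y=\|\delta\|+\ep^2$. The inequality $\pa_t\delta\le\|\nabla U^\infty\|_\infty\delta+f$ gives \eqref{lip} at once.

For the other two bounds we use \eqref{maximal} and \eqref{CZ}. They give
\begin{equation}\label{gbound}
\pa_t\delta\le g\delta+f,\qquad\|g(t)\|_p\le C\kappa p\quad\text{for all }p\ge2,
\end{equation}
where $g=C(\cM\nabla U^\infty)\circ\chi^\sigma+C(\cM\nabla U^\infty)\circ\chi^\infty$.

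To prove \eqref{long} we follow Yudovich. Since $\delta\le2$, we have $Y<e^2$, and we may take $p=\log(e^5/Y)>3$. By H\"older's inequality, $\|g\delta\|\le C\kappa pY^{1-2/p}\le C\kappa pY$. Thus $Y'\le C\kappa Y\log(e^5/Y)$, and so $Y(t)\le e^5\ep^{2\exp(-C\kappa t)}$.

To prove \eqref{short} we let the Lebesgue exponent decrease in time, a device used in \cite{CDE}. Summing the exponential series in \eqref{gbound}, we get $\int_De^{c_0g/\kappa}dy\le C$ for some absolute $c_0>0$. Let $T_0=c_0/(4\kappa)$, and define
\[
\frac1{p(t)}=\frac14+\frac t{4T_0},\qquad0\le t\le T_0,
\]
so that $2\le p(t)\le4$. For $s<t$ we have $1/p(t)=1/p(s)+1/\ell$, where $\ell(t-s)=c_0/\kappa$ and $\ell\geq4$. Jensen's inequality gives
\[
\int_D\exp\Big(\ell\int_s^tg\,ds'\Big)dy\le\frac1{t-s}\int_s^t\!\!\int_De^{c_0g/\kappa}\,dy\,ds'\le C .
\]
By \eqref{gbound}, $\delta(t)\le\int_0^t\exp\big(\int_s^tg\big)f(s)\,ds$. H\"older's inequality and \eqref{fbound} now give
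\[
\|\delta(t)\|_{p(t)}\le C\kappa\int_0^t\big(\|\delta(s)\|_{p(s)}+\ep^2\big)\,ds .
\]
Hence $Y\le C\ep^2$ on $[0,T_0]$, which proves \eqref{short}.

If $\omega_0$ is radial, then $w_H=\nabla^\perp\Delta^{-1}\omega_0$ and $w^3=\ep y^\perp\cdot w_H$ define a steady columnar solution, so $e_\sigma\equiv0$. In general, \eqref{BS} and \eqref{long} give
\[
\ep^{-2}e_\sigma(t)\ge\big\|(I-\Pi)\big((y^\perp\cdot w_H^\sigma)y^\perp\big)\big\|
\longrightarrow\big\|(I-\Pi)\big((y^\perp\cdot U^\infty)y^\perp\big)\big\| .
\]
Suppose that this limit is zero, and let $\psi=\Delta^{-1}\omega^\infty(t)$. Then $E(y^\perp\cdot U^\infty)=0$, that is, $r\pa_r\psi$ is radial. Since $\psi=0$ on $\pa D$, the function $\psi$ is radial. So $\omega^\infty(t)$ is a radial steady state. By Yudovich's uniqueness theorem, applied backward in time, $\omega_0$ is radial.
\end{proof}

\end{document}
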